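\documentclass[12pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Implementation in approximate payoff-monotone equilibrium: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Velez and Brown give a necessary and a sufficient condition for all approximate payoff-monotone equilibria (APME) to deliver a strategy-proof social choice function at a state. We prove both theorems, at full strength, from the definitions. The main step is to show that a certain equilibrium is a limit of payoff-monotone behavior. We add a uniform tremble and then select a nearby weakly payoff-monotone profile with the fewest payoff ties. This replaces the logistic responses, the coupled limits, and the external approximation theorem of the original proof. It also gives existence of APME in dominant-strategy mechanisms without a fixed-point theorem. The characterizations of robust implementation for all common priors and for all interior priors follow.
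\end{abstract}

\section{Introduction}\label{Sec:intro}
A strategy-proof social choice function (SCF) gives no agent a reason to lie, but its revelation game may have equilibria in which agents lie and the outcome is wrong. Such equilibria matter in the laboratory \citep{CSSY}. A designer can insist that none exist, as in secure implementation \citep{SSY}, at the price of giving up most familiar rules.

\citet{VB}, henceforth VB, ask for less. Behavior is payoff-monotone when each type's frequencies of play order its messages exactly as its expected payoffs do. An equilibrium that is a limit of such behavior is an approximate payoff-monotone equilibrium (APME), and only these equilibria are required to perform. The two main theorems of VB give a necessary and a sufficient condition for this at a given state. They imply that a direct mechanism performs under all common priors exactly when the SCF is strategy-proof and non-bossy, and that weak non-bossiness plays the same role for interior priors.

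The difficult part is necessity. One must exhibit a failing equilibrium and approximate it by profiles whose frequencies match their own expected payoffs in every comparison, ties included. VB let one type play a logistic response while the others tremble. They send the precision to infinity and the trembles to zero at coordinated rates, and identify the limit by bounding ratios of probabilities. The resulting profiles are only weakly payoff-monotone, so the proof ends by invoking an approximation theorem from another paper.

We avoid these steps with two observations. First, the failing equilibrium becomes weakly payoff-monotone when every type, including the liar, trembles uniformly. Second, among the weakly payoff-monotone profiles in an open set, one with the fewest payoff ties can be made payoff-monotone by a single small adjustment. Move its frequencies slightly toward the ranking of its payoffs. Strict payoff comparisons survive by continuity, and no payoff tie breaks, since the number of ties was already minimal. The payoff ranking therefore stays put while the frequencies come to agree with it.

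Theorem~\ref{Thm:nec}, the necessary condition, then follows from one payoff comparison. Theorem~\ref{Thm:suf}, the sufficient condition, follows by inspecting one step of a path from the true state to a false report; here we shorten VB's argument and keep its idea. Corollaries~\ref{Cor:robust} and~\ref{Cor:local} recover their characterizations. We assume no result from VB or elsewhere. The only analytic tool is the continuity of expected payoffs.

Sec.~\ref{Sec:model} gives the definitions and Sec.~\ref{Sec:results} the results. Sec.~\ref{Sec:disc} compares the argument with earlier ones and records what it borrows. The appendix proves all lemmas and theorems.

\section{Model}\label{Sec:model}
The model is that of VB, in shorter notation. The agents are $N:=\{1,\dots,n\}$ and $Z$ is a finite set of alternatives. Agent~$i$ has a finite type set $\Theta_i$, and type $\theta_i$ evaluates lotteries on $Z$ by an expected utility function $\pi_i(\cdot|\theta_i)$. A state is an element of $\Theta:=\prod_i\Theta_i$. A (common) prior is a distribution $p\in\Delta(\Theta)$; it is \emph{interior} if $\supp(p)=\Theta$. We call a type \emph{active} if it has positive probability under $p$.

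A mechanism $(M,\varphi)$ consists of finite message sets $M_i$ and a map $\varphi:\prod_iM_i\to\Delta(Z)$. A strategy profile $\sigma$ specifies $\sigma_i(\cdot|\eta_i)\in\Delta(M_i)$ for each agent $i$ and type $\eta_i$, and agents randomize independently. It is \emph{interior} if all these probabilities are positive. The set $\Sigma$ of strategy profiles is a product of simplices, with its usual topology. In the game $(M,\varphi,p)$, message $a$ pays an active type $\eta_i$
\[
U_i(a,\sigma|\eta_i):=\sum_{\eta_{-i},\,m_{-i}}p(\eta_{-i}|\eta_i)\,\sigma_{-i}(m_{-i}|\eta_{-i})\,\pi_i(\varphi(a,m_{-i})|\eta_i)
\]
against $\sigma$. This is continuous in $\sigma$ and does not depend on $\sigma_i$. The type \emph{faces} $m_{-i}$ if $m_{-i}$ has positive weight in this sum. In a \emph{Bayesian Nash equilibrium} (BNE), active types send only best replies, that is, messages that maximize $U_i(\cdot,\sigma|\eta_i)$.

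We record the strict comparisons of frequencies and of payoffs in two finite sets. With $\eta_i$ ranging over active types and $a,b$ over $M_i$, let
\begin{align*}
F(\sigma)&:=\{(i,\eta_i,a,b):\sigma_i(a|\eta_i)>\sigma_i(b|\eta_i)\},\\
P(\sigma)&:=\{(i,\eta_i,a,b):U_i(a,\sigma|\eta_i)>U_i(b,\sigma|\eta_i)\}.
\end{align*}

\begin{definition}
Profile $\sigma$ is \emph{payoff-monotone} if $F(\sigma)=P(\sigma)$, and \emph{weakly payoff-monotone} if $F(\sigma)\subseteq P(\sigma)$. An \emph{APME} is a BNE in the closure of the set of payoff-monotone profiles.\footnote{VB state the two monotonicity conditions with weak inequalities. Taking contrapositives gives the forms used here.}
\end{definition}

A message is (weakly) \emph{dominant} for $\eta_i$ if it maximizes $\pi_i(\varphi(\cdot,m_{-i})|\eta_i)$ for every $m_{-i}$. Let $D_i(\eta_i)$ be the set of these messages. In a \emph{dominant-strategy mechanism}, all the sets $D_i(\eta_i)$ are non-empty. Comparing the sums term by term, for an active type $\eta_i$, a dominant message $d$, and any message $a$,
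\begin{equation}\label{Eq:dom}
\begin{gathered}
U_i(d,\sigma|\eta_i)\geq U_i(a,\sigma|\eta_i),\quad\text{with strict inequality if}\\
\text{$\eta_i$ faces some $m_{-i}$ against which $a$ pays strictly less than $d$.}
\end{gathered}
\end{equation}
In a payoff-monotone profile, a dominant message of an active type is thus among its most frequent ones, so it has probability at least $1/|M_i|$. The bound passes to limits. Hence every APME is \emph{baseline-dominant}: each active type sends each of its dominant messages with positive probability.

An SCF is a map $g:\Theta\to\Delta(Z)$, and $(\Theta,g)$ is its direct mechanism. Profile $\sigma$ \emph{induces $g$ at} $\theta\in\supp(p)$ if $\varphi(m)=g(\theta)$ for every message profile $m$ sent with positive probability at $\theta$. It \emph{induces $g$ for $p$} if it does so throughout $\supp(p)$. A mechanism \emph{fully implements $g$ in APME for $p$} if its game has an APME and all its APME induce $g$ for $p$.

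The loss of type $\theta_i$ from reporting $\tau_i$ when the others report $r_{-i}$ is
\[
L_i(\tau_i,r_{-i}|\theta_i):=\pi_i(g(\theta_i,r_{-i})|\theta_i)-\pi_i(g(\tau_i,r_{-i})|\theta_i).
\]
Report $\tau_i$ is \emph{consequential} for $\theta_i$ at $r_{-i}$ if $g(\tau_i,r_{-i})\neq g(\theta_i,r_{-i})$. A type is \emph{non-bossy} if each report has non-zero loss at every profile at which it is consequential, and \emph{bossy} otherwise. The SCF is
\begin{enumerate}
\item \emph{strategy-proof} if all losses are non-negative, so that truth is dominant in $(\Theta,g)$;
\item \emph{non-bossy} if all types are non-bossy;
\item \emph{weakly non-bossy} if, for each type, a report that is consequential at some profile has non-zero loss at some, possibly different, profile.
\end{enumerate}

The remaining notions depend on both $g$ and $p$.

\begin{definition}
Report $\tau_i$ is \emph{exposed} for an active type $\theta_i$ if $L_i(\tau_i,\eta_{-i}|\theta_i)>0$ for some $\eta_{-i}$ with $(\theta_i,\eta_{-i})\in\supp(p)$. The type is \emph{restrained at} $r_{-i}$ if all its reports that are consequential at $r_{-i}$ are exposed. It is \emph{restrained} if this holds at every $r_{-i}\in\Theta_{-i}$.
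\end{definition}

\begin{definition}
A report profile $\tau$ is \emph{exposed at} $\theta\in\supp(p)$ if there are $j\in K\subseteq N$ and $\eta\in\supp(p)$ such that
\begin{equation}\label{Eq:exposed}
\eta_K=\theta_K\quad\text{and}\quad L_j\bigl(\tau_j,(\tau_{K\setminus\{j\}},\eta_{-K})\,\big|\,\theta_j\bigr)>0.
\end{equation}
State $\theta$ is \emph{collectively restrained} if every $\tau$ with $g(\tau)\neq g(\theta)$ is exposed at $\theta$.
\end{definition}

Taking $K=\{j\}$ shows that $\tau$ is exposed at $\theta$ whenever some $\tau_j$ is exposed for $\theta_j$. Finally, $\Ucal_p(\theta)$ is the set of agents whose type at $\theta$ is bossy and not restrained.

\section{Results}\label{Sec:results}

\subsection{Reduction to strategy-proof SCFs}
The restriction to strategy-proof SCFs is justified by an argument of \citet[Proposition~3]{BM}, adapted in Lemma~1 of VB. We need it only for the corollaries.

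\begin{lemma}\label{Lem:sp}
If, for each interior prior $p$, some BNE of $(M,\varphi,p)$ induces $g$ for $p$, then $g$ is strategy-proof.
\end{lemma}

\subsection{Constructing APME}
The next lemma holds in every game $(M,\varphi,p)$. Its proof is the count of ties described in the introduction.

\begin{lemma}[Tie breaking]\label{Lem:ties}
Every open subset of $\Sigma$ that contains a weakly payoff-monotone profile contains an interior payoff-monotone profile.
\end{lemma}

Now consider a dominant-strategy mechanism, a prior, and an agent $i$. In the \emph{test profile for $i$}, each active type of $i$ randomizes uniformly on its best replies, and every other type of every agent randomizes uniformly on its dominant messages. This is well defined because the best replies of $i$ depend only on the other agents' strategies.

\begin{lemma}\label{Lem:test}
In a dominant-strategy mechanism, under any prior, each test profile is an APME. In particular, an APME exists.
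\end{lemma}

The reason is that a test profile ranks a type's messages in only two classes, used and unused. After a small uniform tremble, used messages pay strictly more than unused ones: by continuity for agent $i$, and by dominance for the others. The ranking within each class is left to Lemma~\ref{Lem:ties}.

\begin{example}[Second-price auction]
Two bidders have commonly known values $3$ and $2$. Bids lie in $\{1,2,3\}$ and a fair coin decides ties. In the test profile for bidder~2, the bid distributions are $(0,0,1)$ and $(1/2,1/2,0)$, so the price is too low half of the time. A uniform tremble of weight $0.3$ gives the profile in Figure~2 of VB:
\[
\begin{array}{c|cc}
&\text{frequencies}&\text{expected payoffs}\\\hline
\text{bidder 1}&(0.10,\ 0.10,\ 0.80)&(0.45,\ 1.125,\ 1.35)\\
\text{bidder 2}&(0.45,\ 0.45,\ 0.10)&(0.05,\ 0.10,\ -0.30)
\end{array}
\]
It is weakly payoff-monotone and has no payoff ties. Mixing in a small amount of $(1,2,3)/6$ for bidder~1 and $(2,3,1)/6$ for bidder~2 separates the equal frequencies in the right order and preserves the payoff ranking. The result is payoff-monotone.
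\end{example}

\subsection{Full implementation in APME}
\subsubsection{The necessary condition}
The following is Theorem~1 of VB.

\begin{theorem}[Necessity]\label{Thm:nec}
Consider a strategy-proof SCF $g$ and a dominant-strategy mechanism $(M,\varphi)$. Assume that there is an interior prior $q$ for which an APME of $(M,\varphi,q)$ induces $g$. For any prior $p$ and $\theta\in\supp(p)$, if all APME of $(M,\varphi,p)$ induce $g$ at $\theta$, then every $\theta_i$ is restrained at $\theta_{-i}$.
\end{theorem}

If $\tau_i$ is not exposed for $\theta_i$, imitating type $\tau_i$ is a best reply to dominant play. The test profile for $i$ therefore uses this imitation. Since that profile is an APME, the imitation cannot change the outcome at $\theta$.

\subsubsection{The sufficient condition}
The following is Theorem~2 of VB.

\begin{theorem}[Sufficiency]\label{Thm:suf}
Consider a strategy-proof SCF $g$, a prior $p$, and $\theta\in\supp(p)$. If $|\Ucal_p(\theta)|\leq1$ and $\theta_i$ is restrained at $\theta_{-i}$ for each $i\in\Ucal_p(\theta)$, then $\theta$ is collectively restrained.
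\end{theorem}

The proof changes the reports from true to false one at a time and looks at a step that changes the outcome. Only the first agent on this path is sure to meet the true profile of the others. That agent needs restraint only at that profile, which explains why one exception is allowed.

The consequence for equilibrium is the first part of VB's Lemma~4.

\begin{lemma}\label{Lem:coll}
If $g$ is strategy-proof and $\theta\in\supp(p)$ is collectively restrained, then every baseline-dominant BNE of $(\Theta,g,p)$, and hence every APME, induces $g$ at $\theta$.
\end{lemma}

\subsubsection{All common priors and all interior priors}
One argument gives Corollaries~1 and~2 of VB and their revelation principle (their Theorem~4).

\begin{corollary}\label{Cor:robust}
For an SCF $g$, statements 1--3 are equivalent.
\begin{enumerate}
\item The direct mechanism fully implements $g$ in APME for each prior.
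\item Some dominant-strategy mechanism fully implements $g$ in APME for each prior.
\item The SCF is strategy-proof and non-bossy.
\end{enumerate}
They remain equivalent with ``interior prior'' in place of ``prior'' and ``weakly non-bossy'' in place of ``non-bossy.''
\end{corollary}

\begin{proof}
We treat both versions together. By Lemma~\ref{Lem:sp}, each statement implies that $g$ is strategy-proof. Then $(\Theta,g)$ is a dominant-strategy mechanism, which gives $1\Rightarrow2$.

($2\Rightarrow3$) Let $\tau_i$ be consequential for $\theta_i$ at $\theta_{-i}$. By Theorem~\ref{Thm:nec}, it is exposed under each prior in the relevant class whose support contains $\theta$. In the first version, the point mass at $\theta$ gives $L_i(\tau_i,\theta_{-i}|\theta_i)>0$. In the second, an interior prior gives $L_i(\tau_i,\eta_{-i}|\theta_i)>0$ for some $\eta_{-i}$.

($3\Rightarrow1$) In the first version, no type is bossy. In the second, a report that is consequential somewhere has positive loss somewhere, so an interior prior exposes it and every type is restrained. Either way $\Ucal_p(\theta)=\emptyset$ throughout $\supp(p)$. By Theorem~\ref{Thm:suf} and Lemma~\ref{Lem:coll}, every APME induces $g$ for $p$. By Lemma~\ref{Lem:test}, there is one.
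\end{proof}

We also recover the case in which VB's two conditions coincide.

\begin{corollary}\label{Cor:local}
Let $g$ be strategy-proof and weakly non-bossy, $\theta\in\supp(p)$, and $|\Ucal_p(\theta)|\leq1$. These statements are equivalent: (i)~all APME of $(\Theta,g,p)$ induce $g$ at $\theta$; (ii)~every $\theta_i$ is restrained at $\theta_{-i}$; (iii)~$\theta$ is collectively restrained.
\end{corollary}

\begin{proof}
By the interior version of Corollary~\ref{Cor:robust}, Theorem~\ref{Thm:nec} applies to $(\Theta,g)$, so (i) implies (ii). Theorem~\ref{Thm:suf} gives (ii)$\Rightarrow$(iii), and Lemma~\ref{Lem:coll} gives (iii)$\Rightarrow$(i).
\end{proof}

\section{Discussion and concluding remarks}\label{Sec:disc}

\subsection{Relation to earlier proofs}
The implementation results above are due to VB, and so are several steps of the proofs. The test profile is their failing equilibrium, except that all active types of one agent randomize on best replies. Baseline dominance, identity~\eqref{Eq:outcome}, the payoff comparison that follows it, and the argument for Lemma~\ref{Lem:coll} are theirs. They use uniform trembles for the types that do not lie, and for all bidders in the second-price auction. Changing reports one at a time comes from \citet{SSY} and appears in Lemma~5 of VB. By putting the exceptional agent first, we dispense with that lemma.

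The main savings are in Lemmas~\ref{Lem:ties} and~\ref{Lem:test}. First, the liar trembles like everyone else, so the logistic response, its precision, the choice of rates, and the ratio bounds all disappear. The price is that our approximating behavior is not logistic, a feature of VB's construction that their theorem does not assert.

Second, Lemma~\ref{Lem:ties} proves the result that VB import as their equation~(2): the weakly payoff-monotone, the payoff-monotone, and the interior payoff-monotone profiles have the same closure. That result is also due to Velez and Brown; see \citet[Theorem~1]{VBEE} for its equilibrium form. The idea of mixing a profile with a response ordered by payoffs is theirs too, with a logistic response \citep[see][]{VBEP}.\footnote{As we recall it, their proof of the approximation theorem takes a fixed point of such a mixture. VB cite the theorem from their 2025 article in \emph{Games and Economic Behavior}, whose proof we have not checked.} Frequencies determined by payoff ranks appear in \citet{GL}. What we add is the choice of a profile with the fewest ties, after which the response can be computed once and held fixed. We do not know of an earlier use of this choice in this setting.

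Third, full implementation requires that an APME exist. VB obtain this from a representation of APME by control-cost games and the existence of equilibria in those games \citep{vD}. For dominant-strategy mechanisms, the test profiles already provide it.

\subsection{Conclusion}
The main theorems of VB follow from dominance, continuity, and a finite count. The proof also shows that, for a given prior, the same $n$ equilibria detect every violation of the necessary condition at every state. It does not narrow the gap between the two conditions when $|\Ucal_p(\theta)|\geq2$, and we have not revisited VB's state-by-state analysis of the second-price auction. Only one agent departs from dominant play in a test profile, so failures that require joint lies call for other equilibria.

\appendix
\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{Lem:sp}]
Fix $\theta$, $i$, and $\tau_i$. Let $p$ be interior and take a BNE that induces $g$ for $p$. By copying the strategy of $\tau_i$, type $\theta_i$ would obtain $g(\tau_i,\eta_{-i})$ in place of $g(\theta_i,\eta_{-i})$ against each $\eta_{-i}$. Hence $\sum_{\eta_{-i}}p(\eta_{-i}|\theta_i)L_i(\tau_i,\eta_{-i}|\theta_i)\geq0$. Letting $p$ tend to the point mass at $\theta$ gives $L_i(\tau_i,\theta_{-i}|\theta_i)\geq0$.
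\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:ties}]
Among the weakly payoff-monotone profiles in the open set $O$, choose $x$ with $|P(x)|$ as large as possible. Let $y$ be an interior profile with $F(y)=P(x)$. For instance, let each active type weight each message by the number of messages that pay no more than it against $x$, and let inactive types play uniformly. Put $z:=(1-\delta)x+\delta y$, with $\delta\in(0,1)$ so small that $z\in O$ and, by continuity, $P(x)\subseteq P(z)$.

If $a$ pays an active type at least as much as $b$ against $x$, then both $x$ and $y$ give $a$ at least the probability of $b$. If $a$ pays strictly more, $y$ gives it strictly more. Thus
\[
F(z)=P(x)\subseteq P(z).
\]
So $z$ is a weakly payoff-monotone profile in $O$, and by the choice of $x$ the inclusion is an equality. Hence $z$ is payoff-monotone. It is interior because $y$ is.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:test}]
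The test profile $\sigma$ for $i$ is a BNE, since dominant messages are best replies. For $\varepsilon\in(0,1)$, let $x:=(1-\varepsilon)\sigma+\varepsilon u$, where in $u$ every type randomizes uniformly on all messages. Then $F(x)=F(\sigma)$. Take $(j,\eta_j,a,b)\in F(\sigma)$. Since $\sigma_j(\cdot|\eta_j)$ is uniform on its support, $a$ is in this support and $b$ is not.

If $j=i$, then $a$ pays strictly more than $b$ against $\sigma$, and so against $x$ for small $\varepsilon$. If $j\neq i$, then $a$ is dominant and $b$ is not, so $b$ pays strictly less than $a$ against some $m_{-j}$. As $x$ is interior, $\eta_j$ faces $m_{-j}$, and by \eqref{Eq:dom} $a$ pays strictly more than $b$ against $x$.

Thus $F(x)\subseteq P(x)$ for all small $\varepsilon$. By Lemma~\ref{Lem:ties}, every neighborhood of $\sigma$ contains a payoff-monotone profile.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:nec}]
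The APME that induces $g$ for $q$ is baseline-dominant, and $\supp(q)=\Theta$. So, for every $\eta\in\Theta$,
\begin{equation}\label{Eq:outcome}
\varphi(d)=g(\eta)\quad\text{whenever }d\in\textstyle\prod_jD_j(\eta_j).
\end{equation}
Fix $i$ and a report $\tau_i$ that is not exposed for $\theta_i$. Choose $d\in\prod_jD_j(\theta_j)$ and $a\in D_i(\tau_i)$. Let $\sigma$ be the test profile for $i$ in $(M,\varphi,p)$. The other agents send only dominant messages, so \eqref{Eq:outcome} gives
\[
U_i(d_i,\sigma|\theta_i)-U_i(a,\sigma|\theta_i)=\sum_{\eta_{-i}}p(\eta_{-i}|\theta_i)\,L_i(\tau_i,\eta_{-i}|\theta_i)\leq0.
\]
Since $d_i$ is a best reply for $\theta_i$, so is $a$, and $(a,d_{-i})$ has positive probability at $\theta$. By Lemma~\ref{Lem:test}, $\sigma$ is an APME, so it induces $g$ at $\theta$. Therefore $g(\tau_i,\theta_{-i})=\varphi(a,d_{-i})=g(\theta)$, and $\tau_i$ is not consequential at $\theta_{-i}$.
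\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:suf}]
Number the agents so that $\Ucal_p(\theta)\subseteq\{1\}$, and let $g(\tau)\neq g(\theta)$. Replace $\theta_j$ by $\tau_j$ for $j=1,\dots,n$ in turn. Some step changes the outcome, so some $\tau_j$ is consequential for $\theta_j$ at
\[
r_{-j}:=(\tau_1,\dots,\tau_{j-1},\theta_{j+1},\dots,\theta_n).
\]
If $\theta_j$ is non-bossy, $L_j(\tau_j,r_{-j}|\theta_j)$ is non-zero, hence positive by strategy-proofness. Then \eqref{Eq:exposed} holds with $K=\{1,\dots,j\}$ and $\eta=\theta$. If $\theta_j$ is bossy, it is restrained at $r_{-j}$: either $j\notin\Ucal_p(\theta)$ and it is restrained everywhere, or $j=1\in\Ucal_p(\theta)$ and $r_{-j}=\theta_{-1}$. Then $\tau_j$ is exposed for $\theta_j$. In both cases $\tau$ is exposed at $\theta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lem:coll}]
Let a baseline-dominant BNE send $\tau$ with positive probability at $\theta$, and suppose that $g(\tau)\neq g(\theta)$. Collective restraint provides $j$, $K$, and $\eta\in\supp(p)$ satisfying \eqref{Eq:exposed}. At state $\eta$, each $k\in K$ has type $\theta_k$ and sends $\tau_k$ with positive probability. Each $k\notin K$ sends its dominant report $\eta_k$ with positive probability. So $\theta_j$ faces $(\tau_{K\setminus\{j\}},\eta_{-K})$. By \eqref{Eq:dom} and \eqref{Eq:exposed}, $\tau_j$ pays $\theta_j$ strictly less than truth, which is impossible in a BNE.
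\end{proof}

\end{document}
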